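# Geodesic connectedness of black holes

Claude

*Autonomous unpublished manuscript*

## 1. Connecting events

The Schwarzschild, Reissner–Nordström and Kerr–Newman metrics can be continued through their horizons, giving space-times made up of several exterior and interior regions. Van Holten's lectures [1] reduce the geodesic equations of this family to first integrals and use geodesics to explore how the regions fit together. For instance, the two exteriors of the Kruskal space-time are linked only by space-like geodesics. This suggests a sharper question: given two arbitrary events, is there a geodesic through both? If there always is, the space-time is called *geodesically connected*.

No general principle settles this. In a globally hyperbolic space-time the Avez–Seifert theorem joins causally related events, but de Sitter space shows that other pairs may fail to be joined; see the review [2]. For black holes the question has been treated one region at a time. Variational methods give connectedness of the Schwarzschild exterior [3] and of the Reissner–Nordström region between the horizons [4]. Flores and Sánchez used topological degree to prove it for the Schwarzschild interior [5] and the non-extremal Kerr exterior [6]. The recent criterion of Bartolo and Caponio [7] needs a causal Killing vector, which does not exist between the horizons. To our knowledge the question has remained open for the rotating interior, and for general pairs of events separated by a horizon, even in the Kruskal space-time.

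Here we answer it for black holes of mass $m>0$, rotation parameter $a$ and charge parameter $e$. Let $\widehat{\mathcal M}$ be the standard maximal analytic extension [8, 9]. For $a^2+e^2<m^2$ let $\mathcal M\subset\widehat{\mathcal M}$ be the *Kruskal domain*. It consists of two exteriors, the black-hole and white-hole regions up to but excluding the inner horizons, and the outer horizons separating these four regions. For $a=e=0$ it is all of $\widehat{\mathcal M}$. We prove the following.

*(i) Any two events of $\mathcal M$ are joined by infinitely many space-like geodesics lying in $\mathcal M$. For large $L$, at least $c_0L$ of them have length at most $L$.*

*(ii) If $a\neq0$ and neither event is on the rotation axis, this number is at least $c_0L^2$.*

*(iii) If $0<a^2+e^2<m^2$, there are points on the boundary of $\mathcal M$ from which no geodesic of $\widehat{\mathcal M}$ reaches any exterior region.*

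*(iv) If $0<a^2+e^2\le m^2$, there are two non-empty open subsets of $\widehat{\mathcal M}$ which are not joined by any geodesic.*

Geodesics are counted as unit-speed paths from the first event to the second, and $c_0>0$ may depend on the events. In particular, **the maximal analytic extension of a Kerr–Newman black hole is geodesically connected if and only if the black hole is Schwarzschild.**

The geodesics we construct approach the bifurcation sphere, where the two branches of the horizon meet, circle it many times, and then leave for the second event. The idea of combining many windings with a degree argument comes from [5, 6]. Space-like geodesics near the horizon have also been studied in anti-de Sitter black holes [10]. Our main additional observation is that the geodesics asymptotic to the bifurcation sphere form smooth fields over the entire Kruskal plane. All four regions and the horizons can therefore be treated at once.

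## 2. Extended Kerr–Newman geometry

In Boyer–Lindquist coordinates the inverse metric is given by

$$
\rho^2g^{\mu\nu}p_\mu p_\nu=\Delta p_r^2-\frac{\big((r^2+a^2)p_t+ap_\varphi\big)^2}{\Delta}+p_\theta^2+\Big(a\sin\theta\,p_t+\frac{p_\varphi}{\sin\theta}\Big)^2, \tag{1}
$$

where

$$
\rho^2=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2mr+a^2+e^2=(r-r_+)(r-r_-).
$$

A geodesic has four constants of motion: $\varepsilon=-p_t$, $\ell=p_\varphi$, the squared norm $\mu$ of its tangent, and Carter's constant $K$ [9]. We use a parameter $\sigma$ for which the affine parameter is $\int\rho^2d\sigma$, and denote $d/d\sigma$ by a dot. Then

$$
\dot r^2=R(r)\equiv\big((r^2+a^2)\varepsilon-a\ell\big)^2+\Delta\,(\mu r^2-K),\qquad \ddot r=\tfrac12R'(r), \tag{2}
$$

$$
\dot\theta^2=K+\mu a^2\cos^2\theta-\Big(\frac{\ell}{\sin\theta}-a\varepsilon\sin\theta\Big)^2. \tag{3}
$$

Eqs. (2) are identities between smooth functions on phase space, so they hold on the horizons as well.

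Until sect. 7 we take $a^2+e^2<m^2$ and $r>r_-$. Define

$$
c=r_+^2+a^2,\qquad \Omega_H=\frac ac,\qquad \kappa=\frac{\Delta'(r_+)}{2c}.
$$

The function $2\kappa(r^2+a^2)/\Delta$ has a simple pole at $r_+$ with residue one. Hence the equation

$$
\frac{s'}{s}=\frac{2\kappa(r^2+a^2)}{\Delta}
$$

has a smooth solution $s(r)$ equal to $r-r_+$ times a positive function, and $s'>0$. In the exterior we introduce the co-rotating Kruskal coordinates of Boyer and Lindquist [8]:

$$
x=\sqrt s\,e^{\kappa t},\qquad y=\sqrt s\,e^{-\kappa t},\qquad \Phi=\varphi-\Omega_Ht. \tag{4}
$$

The relation $xy=s(r)$ defines $r$ smoothly on the *Kruskal plane* $Q$, the set of points $X=(x,y)$ for which $xy$ is in the range of $s$. The Kruskal domain is $\mathcal M=Q\times S^2$, and its bifurcation sphere is $X=0$.

The momenta transform as

$$
p_r=\frac{\kappa(r^2+a^2)}{\Delta}(xp_x+yp_y),\qquad p_t=J-\Omega_H\ell,\qquad p_\Phi=\ell,
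$$

where $J=\kappa(xp_x-yp_y)$ generates the boosts $B_\tau:(x,y)\mapsto(e^{\kappa\tau}x,e^{-\kappa\tau}y)$. Thus $-J=\varepsilon-\Omega_H\ell$ is the combination which governs the area law in [1].

Space-like geodesics of unit speed, parametrized by $\sigma$, are the trajectories with $H=0$ of the hamiltonian

$$
H=\tfrac12\rho^2\,(g^{\mu\nu}p_\mu p_\nu-1).
$$

Write $z=(x,y,p_x,p_y)\in T^*Q$ and $\zeta=(\theta,\Phi,p_\theta,p_\Phi)\in T^*S^2$. Substituting in (1), and using

$$
(r^2+a^2)p_t+a\ell=(r^2+a^2)J-\Omega_H\ell\,(r^2-r_+^2),
$$

we find $H=F_\ell(z)+G_j(\zeta)$, evaluated at $\ell=p_\Phi$ and $j=J(z)$. Here

$$
F_\ell=\alpha\,p_xp_y+\Omega_H\ell\,(r^2+a^2)\,wJ-\tfrac12(r^2-r_+^2)\big(1+\Omega_H^2\ell^2w\big), \tag{5}
$$

$$
G_j=\tfrac12\Big[p_\theta^2+\Big(\frac{p_\Phi}{\sin\theta}-a(\Omega_Hp_\Phi-j)\sin\theta\Big)^2-\rho_+^2\Big], \tag{6}
$$

with

$$
\alpha=\frac{2\kappa^2(r^2+a^2)^2s}{\Delta},\qquad w=\frac{r^2-r_+^2}{\Delta},\qquad \rho_+^2=r_+^2+a^2\cos^2\theta .
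$$

The functions $\alpha$ and $w$ are smooth and positive on all of $Q$. Expanding the square shows that $G_j$ is smooth at the poles. We also record that

$$
\partial_jG_j=\frac{a\,p_\Phi\,\rho_+^2}{c}+a^2j\sin^2\theta,\qquad |\partial_jG_j|\le|a\,p_\Phi|+a^2|j|. \tag{7}
$$

The two parts of $H$ interact only through symmetry generators. Hamilton's equations for $z$ are those of $F_\ell$ with an added boost at rate $\partial_jG_j$. Those for $\zeta$ are the equations of $G_j$ with an added axial rotation at rate $\partial_\ell F_\ell$. Since $F_\ell$ is boost invariant and $G_j$ is rotation invariant, these additions can be made after solving the two systems separately.

Explicitly, fix numbers $\ell,j,k,\nu$. On an interval $0\le\sigma\le T$, let $\zeta(\sigma)$ be a trajectory of $G_j$ with $p_\Phi=\ell$ and $G_j=k$. Let $z(\sigma)$ be a trajectory of $F_\ell+\nu J$; both $F_\ell$ and $J$ are constant along it. Put

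$$
\tau(\sigma)=\int_0^\sigma(\partial_jG_j-\nu)\,d\sigma',\qquad \psi(\sigma)=\int_0^\sigma\partial_\ell F_\ell\,d\sigma'. \tag{8}
$$

If

$$
j-J(z)=0,\qquad k+F_\ell(z)=0, \tag{9}
$$

then $z$ boosted by $\tau$, together with $\zeta$ rotated by $\psi$, is a trajectory of $H$ with $H=0$. It is therefore a space-like geodesic. We shall always choose

$$
\nu=\frac1T\int_0^T\partial_jG_j\,d\sigma . \tag{10}
$$

Then $\tau(0)=\tau(T)=0$, so the geodesic has the same end points in $Q$ as $z$.

## 3. Approach to the bifurcation sphere

Both $r^2-r_+^2$ and $s$ have a simple zero at $r_+$, and they have the same sign elsewhere. There is therefore a smooth positive function $h(r,\ell)$ satisfying

$$
h^2=\frac{(r^2-r_+^2)(1+\Omega_H^2\ell^2w)}{2\alpha s}.
$$

Consider the two surfaces in $T^*Q$ defined by

$$
\Gamma^\pm:\qquad p_x=\pm h\,y,\qquad p_y=\pm h\,x . \tag{11}
$$

They are the graphs, over the whole of $Q$, of the closed one-forms $\pm h\,d(xy)$. On them $J=0$ and $p_xp_y=h^2s$, so $F_\ell=0$. Thus they are solutions of the Hamilton–Jacobi equation for $F_\ell+\nu J$, and are invariant under its flow. The motion on $\Gamma^\pm$ is

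$$
\dot x=(\pm\alpha h+b)\,x,\qquad \dot y=(\pm\alpha h-b)\,y,\qquad b=\kappa\big(\nu+\Omega_H\ell\,(r^2+a^2)w\big). \tag{12}
$$

Now fix the events to be joined, $P_i=(X_i,\theta_i,\Phi_i)$ with $i=0,1$. Choose a compact set

$$
D=\{\,|x|\le d_0,\ |y|\le d_0,\ s_0\le xy\le s_1\}\subset Q,\qquad s_0<0<s_1,
$$

with $X_0$ and $X_1$ in its interior. As $b$ vanishes for $\ell=\nu=0$, there are $\delta,\lambda>0$ such that

$$
\alpha h-|b|\ge\lambda\quad\text{on }D,\qquad\text{whenever }|\ell|,|\nu|\le\delta. \tag{13}
$$

From here on $\ell$ and $\nu$ are restricted to this range, and all estimates are uniform in them.

By (12) and (13), a trajectory on $\Gamma^-$ starting over $D$ has non-increasing $|x|$ and $|y|$, with fixed signs. It therefore stays over $D$, and it tends to $z=0$ exponentially. The same holds on $\Gamma^+$ with $\sigma$ reversed. For $\xi,\eta\in D$ let $z^-_\xi$ and $z^+_\eta$ be the trajectories on $\Gamma^-$ and $\Gamma^+$ lying over $\xi$ and $\eta$ at $\sigma=0$. Then

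$$
|z^-_\xi(\sigma)|\le Ce^{-\lambda\sigma},\qquad |z^+_\eta(-\sigma)|\le Ce^{-\lambda\sigma}\qquad(\sigma\ge0). \tag{14}
$$

It does not matter whether $\xi$ and $\eta$ are outside, inside or on the horizon.

The tangent planes of $\Gamma^-$ and $\Gamma^+$ at $z=0$ are complementary, because $h>0$. By (12) the linearized flow is diagonal on each of them. Its eigenvalues are at most $-\lambda$ on the first and at least $\lambda$ on the second. So $z=0$ is a hyperbolic equilibrium.

## 4. Passage near the bifurcation sphere

An incoming and an outgoing trajectory can be combined into one trajectory of any sufficiently long duration. More precisely, there is a $T_0$ with the following property.

*For $T\ge T_0$ and $\xi,\eta\in D$ there is a trajectory $z(\sigma)$ of $F_\ell+\nu J$ on $[0,T]$, depending continuously on $(\xi,\eta,\ell,\nu,T)$ and contained in a fixed compact subset of $T^*Q$, such that*

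$$
\big|z(\sigma)-z^-_\xi(\sigma)-z^+_\eta(\sigma-T)\big|\le Ce^{-\lambda T}. \tag{15}
$$

This is a version of Shilnikov's construction near a saddle point [11]. We give the proof in the form needed here.

Near the origin write the equation of motion as $\dot z=Az+Y(z)$, where $Y$ and its first derivative vanish at $0$. Let $\Pi_\pm$ be the complementary projections on the tangent planes of $\Gamma^\pm$. The kernel

$$
E(\sigma)=\begin{cases}e^{\sigma A}\Pi_-,&\sigma>0,\\ -e^{\sigma A}\Pi_+,&\sigma<0,\end{cases}
$$

is a Green's function for $d/d\sigma-A$. It decays exponentially, so $\int|E|\,d\sigma\le C_1$ for some constant $C_1$.

Choose $d>0$ such that the ball $|z|\le3d$ lies in $T^*Q$ and $Y$ has Lipschitz constant at most $1/(2C_1)$ there. Put $u(\sigma)=z^-_\xi(\sigma)$ and $v(\sigma)=z^+_\eta(\sigma-T)$. By (14) there is a fixed $\sigma_0$ such that $|u|,|v|\le d$ on $I=[\sigma_0,T-\sigma_0]$. On continuous functions $q:I\to\mathbb R^4$ with $\sup|q|\le d$, consider the map

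$$
q\ \longmapsto\ \int_IE(\sigma-\sigma')\,\big[Y(u+v+q)-Y(u)-Y(v)\big](\sigma')\,d\sigma' . \tag{16}
$$

Its Lipschitz constant is at most $1/2$. Since $Y(0)=0$ and the second derivatives of $Y$ are bounded on the ball,

$$
|Y(u+v)-Y(u)-Y(v)|\le C|u||v|\le C'e^{-\lambda T}.
$$

For large $T$ the map (16) is therefore a contraction of this set of functions into itself. Its fixed point satisfies $q=O(e^{-\lambda T})$, and $z=u+v+q$ solves the equation of motion on $I$. After rescaling $I$ to a fixed interval, (16) is a uniform contraction depending continuously on the parameters. Hence its fixed point also depends continuously on them.

At $\sigma_0$ we have $z-u=O(e^{-\lambda T})$. The arcs $u([0,\sigma_0])$ lie in a fixed compact set and have fixed duration. By Gronwall's inequality, for large $T$ the solution $z$ extends back to $\sigma=0$ with $z-u=O(e^{-\lambda T})$. On this interval also $v=O(e^{-\lambda T})$. The interval $[T-\sigma_0,T]$ is treated in the same way, which proves (15).

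Three consequences will be used. First, the projection $X(\sigma)$ of $z(\sigma)$ to $Q$ has end points

$$
X(0)=\xi+O(e^{-\lambda T}),\qquad X(T)=\eta+O(e^{-\lambda T}). \tag{17}
$$

Second, $J$ and $F_\ell$ are conserved and vanish on $\Gamma^-$. Evaluating them at $\sigma=0$ gives

$$
J(z)=O(e^{-\lambda T}),\qquad F_\ell(z)=O(e^{-\lambda T}). \tag{18}
$$

Third, $\partial_\ell F_\ell$ vanishes at $z=0$, so along the trajectory it is bounded by a multiple of $|z|$. By (14) and (15), the extra rotation in (8) is bounded independently of $T$:

$$
\psi(T)=O(1). \tag{19}
$$

## 5. Spherical black holes and events on the axis

It remains to adjust the parameters so that (9) holds and the end points are exactly right. We use the Poincaré–Miranda theorem [12]. It states that a continuous map from a closed box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for every $i$, its $i$-th component is positive on one of the two faces perpendicular to the $i$-th axis and negative on the other.

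Suppose first that one of the events is on the axis. Reversing the geodesic if necessary, we take this to be $P_0$. For $a=0$ this is no restriction, since the axis can be chosen through $P_0$.

Set $\ell=0$. The function (6) has the form

$$
G_j=\tfrac12\Big[p_\theta^2+\frac{p_\Phi^2}{\sin^2\theta}+a^2j^2\sin^2\theta-\rho_+^2\Big]+p_\Phi\times(\text{smooth axisymmetric function}).
$$

For $p_\Phi=0$ the last term only produces a rotation about the axis. Apart from this rotation, $\zeta$ moves on a great circle through the poles. Continuing $\theta$ as an angle on that circle, we have

$$
\dot\theta^2=\rho_+^2+2k-a^2j^2\sin^2\theta . \tag{20}
$$

Let $N$ be a large integer and $|j|,|k|\le1/N$, so that (20) is bounded away from zero. Let $\theta$ increase from $\theta_0$ to $\theta_1+2\pi N$. The duration $T$ is continuous in $(j,k)$ and lies between two fixed positive multiples of $N$. Define $\nu$ by (10). By (7), $|\nu|\le a^2/N\le\delta$ for large $N$.

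Let $\xi$ and $\eta$ range over fixed closed coordinate squares in $D$ centred at $X_0$ and $X_1$. Take the trajectory $z$ of sect. 4, and consider the six equations

$$
X(0)-X_0=0,\qquad X(T)-X_1=0,\qquad j-J(z)=0,\qquad k+F_\ell(z)=0 \tag{21}
$$

for the six unknowns $(\xi,\eta,j,k)$. By (17) and (18), their left-hand sides differ from

$$
(\xi-X_0,\ \eta-X_1,\ j,\ k)
$$

by terms exponentially small in $N$. The half-widths of the box are either fixed or equal to $1/N$. For every sufficiently large $N$ the sign conditions therefore hold, and (21) has a solution.

By sect. 2 this solution gives a space-like geodesic in $\mathcal M$ from $P_0$ to a point with the same $X$ and the same polar angle as $P_1$. A rigid rotation about the axis fixes $P_0$ and moves the end point to $P_1$.

Different values of $N$ give different numbers of passages through the axis, and hence different geodesics. Their lengths $\int\rho^2d\sigma$ lie between fixed positive multiples of $N$, since $r$ stays in a fixed compact interval of positive values. This proves *(i)* when $a=0$, and for arbitrary $a$ when an event is on the axis. In particular, the Kruskal space-time is geodesically connected.

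## 6. Spinning black holes

Now let $a\neq0$ and $0<\theta_0,\theta_1<\pi$. A rigid rotation would move both end points, so the azimuth has to be adjusted by varying $\ell$. This is possible because the horizon of a spinning black hole is not round.

For $j=0$ and $p_\Phi=\ell$, eq. (6) becomes

$$
2G_0=p_\theta^2+\rho_+^2\Big(\frac{\ell^2}{f^2}-1\Big),\qquad f(\theta)=\frac{c\sin\theta}{\rho_+},\qquad f'(\theta)=\frac{c^2\cos\theta}{\rho_+^3}. \tag{22}
$$

Its trajectories with $k=0$ are the geodesics of the horizon metric $\rho_+^2d\theta^2+f^2d\Phi^2$. Choose $0<\ell_1<\ell_2$ with

$$
\ell_2<\min\big(f(\theta_0),f(\theta_1)\big),\qquad \ell_2\le\delta,\qquad |a|\ell_2\le\delta/2 .
$$

For $\ell_1\le\ell\le\ell_2$ and $j=k=0$, the angle $\theta$ oscillates between two simple turning points $\theta_*$ and $\pi-\theta_*$, where $f(\theta_*)=\ell$. Both $\theta_0$ and $\theta_1$ lie strictly between them. These properties persist for small $j$ and $k$. The period and the advance of $\Phi$ per period are smooth functions of $(\ell,j,k)$.

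At $j=k=0$ we have $\dot\Phi=\rho_+^2\ell/f^2$, so the advance per period is

$$
\chi(\ell)=4\int_{\theta_*}^{\pi/2}\frac{\rho_+\,\ell\,d\theta}{f\sqrt{f^2-\ell^2}} .
$$

Substitute $V=c^2/f^2=r_+^2+c\cot^2\theta$, for which

$$
\rho_+^2=\frac{cV}{V+a^2},\qquad |d\theta|=\frac{\sqrt c\;|dV|}{2(V+a^2)\sqrt{V-r_+^2}}.
$$

This gives

$$
\chi(\ell)=2\int_{r_+^2}^{c^2/\ell^2}\Big(\frac{V}{V+a^2}\Big)^{3/2}\frac{dV}{\sqrt{(V-r_+^2)(c^2/\ell^2-V)}},
$$

or equivalently

$$
\chi(\ell)=4\int_0^{\pi/2}\Big(1+\frac{a^2}{r_+^2\cos^2\beta+(c^2/\ell^2)\sin^2\beta}\Big)^{-3/2}d\beta . \tag{23}
$$

For $a=0$ this equals $2\pi$, as it should for great circles. For $a\neq0$ the integrand decreases strictly with $\ell$ at every $\beta>0$, and therefore

$$
\chi(\ell_1)>\chi(\ell_2). \tag{24}
$$

Again take $N$ large and $|j|,|k|\le1/N$. Start $\zeta$ at $(\theta_0,\Phi_0)$ with $\dot\theta>0$. Follow it for $N$ full periods, and then until the first moment, possibly immediately, at which $\theta=\theta_1$ and $\dot\theta>0$. Since $\theta_0$ and $\theta_1$ are not turning points, the duration $T$ is continuous in $(\ell,j,k)$. It lies between fixed positive multiples of $N$. By (7), the number $\nu$ in (10) satisfies $|\nu|\le\delta/2+a^2/N\le\delta$, so sect. 4 applies.

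Replacing $j$ and $k$ by zero changes the advance per period by $O(1/N)$. The final incomplete period contributes a bounded angle, and by (19) so does $\psi(T)$. Treating $\Phi$ as a continuous real variable along $\zeta$, we obtain

$$
\big|\Phi(T)+\psi(T)-\Phi_1-N\chi(\ell)\big|\le C_2, \tag{25}
$$

where $C_2$ is independent of $N$ and of $(\xi,\eta,j,k,\ell)$.

Let $n$ be any integer such that

$$
N\chi(\ell_2)+C_2<2\pi n<N\chi(\ell_1)-C_2 . \tag{26}
$$

To the system (21) we add the unknown $\ell\in[\ell_1,\ell_2]$ and the equation

$$
\Phi(T)+\psi(T)-\Phi_1-2\pi n=0. \tag{27}
$$

By (25) and (26), its left-hand side is positive on the face $\ell=\ell_1$ and negative on the face $\ell=\ell_2$. The other six sign conditions hold as in sect. 5, because (17) and (18) are uniform in $\ell$. The seven equations therefore have a solution, which gives a space-like geodesic in $\mathcal M$ from $P_0$ to $P_1$.

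The integer $N$ can be read off from the number of polar oscillations of this geodesic. The geodesic avoids the axis, so $n$ can be read off from its total change of azimuth. Different pairs $(N,n)$ thus give different geodesics.

By (24), for large $N$ the number of integers satisfying (26) is at least a fixed positive multiple of $N$. Each of the corresponding geodesics has length at most $CN$. Summing over $N\le L/C$ gives at least $c_0L^2$ geodesics of length at most $L$. This proves *(ii)* and completes the proof of *(i)*.

## 7. The inner horizon

We now pass to the maximal extension, and allow geodesics of any causal character. We shall use a simple consequence of (2): a geodesic on which $r$ is not constant cannot reach a radius where $R=R'=0$. Indeed, it would have $\dot r=0$ there, and uniqueness for $\ddot r=R'/2$ would force $r$ to be constant.

Let $0<a^2+e^2<m^2$. The two branches of the inner horizon which bound the black-hole region of $\mathcal M$ meet in a bifurcation sphere at $r=r_-$. Let $P$ be one of its poles; it lies on the boundary of $\mathcal M$. The Killing vectors

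$$
\partial_\varphi,\qquad \partial_t+\frac{a}{r_-^2+a^2}\,\partial_\varphi
$$

both vanish at $P$. Every geodesic through $P$ therefore has $\varepsilon=\ell=0$, and

$$
R=\Delta\,(\mu r^2-K),\qquad R(r_+)=0 .
$$

Suppose such a geodesic reached a point with $r>r_+$. It would pass through all radii in a neighbourhood of $r_+$, so $R\ge0$ there, and hence $R'(r_+)=0$. This contradicts the observation above and proves *(iii)*.

Statement *(iv)* shows that the failure is not confined to special points, and it includes extremal black holes. Let $0<a^2+e^2\le m^2$. Choose $r_1$ with $2mr_1<e^2$, taking $r_1>0$ if $a=0$. Then $r_1<r_-$, this radius occurs on the axis of $\widehat{\mathcal M}$, and

$$
\Delta(r_1)>r_1^2+a^2 . \tag{28}
$$

The function $W(r)=(r^2+a^2)^2/\Delta$ has derivative $2r+2m+O(r^{-2})$ at large $r$. We can therefore choose $r_0>r_*>r_+$ such that

$$
W'(r)\ge2r\qquad\text{for }r\ge r_*. \tag{29}
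$$

The components of the set $r=r_+$ divide $\widehat{\mathcal M}$ into an infinite chain of regions [9]. Take points $P_0$ and $P_1$ on the axis, with radii $r_0$ and $r_1$, so far apart in this chain that every curve between them meets at least three of those components. The same is then true for all pairs of points sufficiently close to them. We claim that sufficiently small neighbourhoods of $P_0$ and $P_1$ are not joined by any geodesic.

Otherwise there is a sequence of geodesics $\gamma_i$ whose end points converge to $P_0$ and $P_1$. Their constants of motion do not all vanish, since $r$ is not constant. Rescale the affine parameters so that

$$
\varepsilon_i^2+\ell_i^2+|\mu_i|+|K_i|=1,
$$

and pass to a subsequence on which the constants converge to $(\varepsilon,\ell,\mu,K)$. From (3), at every point of $\gamma_i$,

$$
K_i+\mu_ia^2\cos^2\theta\ge0,\qquad(\ell_i-a\varepsilon_i\sin^2\theta)^2\le\sin^2\theta\,(K_i+\mu_ia^2\cos^2\theta).
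$$

Applying this at the initial points, where $\sin\theta\to0$, gives $\ell=0$ and $\widetilde K\equiv K+\mu a^2\ge0$. The radial polynomials $R_i$ thus converge coefficient by coefficient to

$$
R=\varepsilon^2(r^2+a^2)^2+\Delta\big(\mu(r^2+a^2)-\widetilde K\big). \tag{30}
$$

Each $\gamma_i$ passes through all radii between those of its end points, so $R\ge0$ on $[r_1,r_0]$.

The leading coefficient $\varepsilon^2+\mu$ of $R$ is strictly positive. If $\mu<0$, then $R(r_1)\ge0$ and (28) give

$$
\varepsilon^2\ge|\mu|\,\frac{\Delta(r_1)}{r_1^2+a^2}>|\mu| .
$$

If $\mu\ge0$, the coefficient can vanish only for $\varepsilon=\mu=0$. In that case $\widetilde K=1$ and $R(r_0)=-\Delta(r_0)<0$, which is impossible.

It now follows from (29) that

$$
(R/\Delta)'=\varepsilon^2W'+2\mu r\ \ge\ 2(\varepsilon^2+\mu)\,r>0\qquad(r\ge r_*).
$$

As $R(r_*)\ge0$, we have $R>0$ for $r>r_*$. Fix $r_2$ with $r_*<r_2<r_0$. On $[r_2,\infty)$ the function $R/r^4$ has a positive lower bound, and $R_i/r^4$ converges to it uniformly. For large $i$, therefore, $R_i>0$ on $[r_2,\infty)$, and $\gamma_i$ starts at a radius greater than $r_2$.

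Along such a geodesic every zero of $\dot r$ occurs at a simple zero of $R_i$, and is a strict maximum or minimum of $r$. At a maximum, $R_i$ would be negative at slightly larger radii, so the whole geodesic would lie at or below that radius. This would give a zero of $R_i$ beyond $r_2$, which we have excluded. There is thus no maximum, and consequently at most one minimum.

Hence $r$ takes the value $r_+$ at most twice along $\gamma_i$. This contradicts the choice of $P_0$ and $P_1$, and proves *(iv)*.

## 8. Discussion

Statements *(i)* and *(iii)* have a common origin. A geodesic with $\varepsilon=\Omega_H\ell$ has $R(r_+)=0$, and so cannot pass between $r<r_+$ and $r>r_+$. For $\mu=1$ and $K=r_+^2$ its radial polynomial is

$$
R=(r^2-r_+^2)\big[\Delta+\Omega_H^2\ell^2(r^2-r_+^2)\big],
$$

which is non-negative throughout $\mathcal M$ and has a double zero at $r_+$. These are the trajectories on $\Gamma^\pm$. Exponentially small changes of $\varepsilon-\Omega_H\ell$ and $K$ are enough to steer them to any point of the Kruskal plane. At a pole of the inner bifurcation sphere this freedom is lost, because $\varepsilon$ and $\ell$ must both vanish.

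Sects. 2–6 use only that $\Delta$ is smooth on an open interval of positive radii and has a single zero $r_+$ there, with $\Delta'(r_+)>0$. Statements *(i)* and *(ii)* therefore hold for the Kruskal domain of every metric (1) with such a function $\Delta$. For $a=0$ this includes the Kruskal domains of the event horizons of non-extremal Schwarzschild and Reissner–Nordström black holes with a cosmological constant. The counts in *(i)* and *(ii)* are lower bounds; we have not proved matching upper bounds.
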